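# The sharp interface limit of the nearest-neighbor Ising game

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Ising game, agents on a lattice pay an entropic cost to control the rates at which their spins flip, and they are rewarded for agreeing with each other. Feldman, Kim and Palmer found a sharp interface limit for the mean-field version of this game and asked whether one holds for nearest-neighbor interactions. We prove that it does, in every dimension and throughout the supercritical regime, for any ferromagnetic interaction of finite range.

We work directly with the stochastic game, without a mean-field approximation. Its rescaled cost Γ-converges to an anisotropic space-time perimeter together with initial and terminal boundary layer costs. The proof also gives the surface-order large deviation principle for the transverse-field Ising model in its whole ordered phase.

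## 1. Introduction

This article proves a sharp interface limit for an Ising game in which each player interacts with a fixed finite set of neighbors. We first describe the question and the literature around it. The result is summarized in Section 1.4 and stated in full in Section 4.

### 1.1. Motivation

Feldman, Kim and Palmer [FKP] introduced the Ising game as a model of phase transitions among agents who plan ahead. They pass formally to a deterministic mean-field game and prove that its cost Γ-converges to a space-time perimeter with boundary terms. The recent work [HKK] also concerns the mean-field regime.

The mean-field step removes the randomness of the players and supplies an explicit double-well potential. In [FKP, Section 1.4] the authors single out a harder open question: does a similar limit hold for nearest-neighbor interactions, as it does for the classical Ising model [Bo1]? In that setting fluctuations persist at the lattice scale, the mean spin obeys no closed equation, and the two phases are known only implicitly.

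### 1.2. Spin games

Control problems with entropic costs are linearized by a logarithmic transformation [To], which links them to quantum ground states [GL]. For the Ising game the linear problem is the imaginary-time evolution of the transverse-field Ising Hamiltonian
$$H=-\sum_x \mathsf X_x-\beta\sum_{\{x,x'\}}J(x-x')\,\mathsf Z_x\mathsf Z_{x'},\tag{1.1}$$
where $\mathsf X,\mathsf Z$ are Pauli matrices. Optimally controlled paths therefore have the law of a space-time Ising model. The phase transition of this model is sharp [BG, CI], but to our knowledge its macroscopic interfaces have not been described.

### 1.3. Macroscopic limit

For the classical Ising model in three or more dimensions, the Wulff construction is due to Bodineau [Bo1] and Cerf and Pisztora [CP]. Boundary fields are treated in [BIV]. These works rest on Pisztora's coarse graining [Pi]. They reach the critical point through Bodineau's theorems on slab percolation and translation-invariant states [Bo2, Bo3], later revisited in [Se, Ra]. Surface-order bounds for real-valued spins on $\mathbb Z^d$ were recently obtained in [GKPPS].

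Discretizing time does not reduce the game to these results, because the couplings become singular as the mesh vanishes. In addition, the initial spins are random and the terminal cost may change sign, so the boundary layers are not ferromagnetic.

### 1.4. Main result, outline, and open questions

Let $m$ be the spontaneous magnetization of the ground state of (1.1), and let $\beta_c$ be its critical coupling.

**Theorem 1.1.** *Let $d\ge1$, let $J$ be the nearest-neighbor interaction or any interaction satisfying* (A1) *below, and let $\beta>\beta_c$. For any initial mean spin $s_0$ and any bounded terminal field $g$, the rescaled costs of the lattice game Γ-converge to*
$$\bar V(\bar s)=\int_{\mathbb T^d}V^{init}\big(s_0,\bar s(0,\cdot)\big)+\int_{\mathbb T^d}V^{end}\big(\bar s(T,\cdot),g\big)+\int_\Sigma\bar L(\nu)\,d\mathcal H^d\tag{1.2}$$
*on $BV((0,T)\times\mathbb T^d;\{\pm m\})$. Here $\Sigma$ is the jump set of $\bar s$, $\nu$ is its normal, and $\bar L$ is a norm. The optimal costs converge to $\min\bar V$, and the optimally controlled spin fields concentrate on the minimizers of $\bar V$.*

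Section 2 sets up the game. Section 3 defines the macroscopic energy and proves long-range order in boxes with free boundary conditions. As in Lebowitz and Pfister [LP], we differentiate in the couplings. Here this shows that the two-point function is nearly of rank one.

Section 4 proves the Γ-convergence. Its main tool is a patching estimate: pinning the spins on a wall costs the same as in a pure phase, up to an error controlled by the magnetization deficit on the wall. The estimate holds for arbitrary boundary conditions, which lets us treat the boundary layers. The passage from large deviations to Γ-convergence follows the general principle described in [Ma].

As in [FKP], we study minimizers of the potential, and other Nash equilibria remain open. We also do not know whether $\bar L$ converges to the surface tension of [FKP] as the range of $J$ grows.

## 2. Spin games

### 2.1. The lattice game

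Put $D=d+1$. Throughout we assume:

**(A1)** $J:\mathbb Z^d\to[0,\infty)$ is even, $J(0)=0$, $J(e_i)>0$ for $1\le i\le d$, and $J(x)=0$ for $|x|_\infty>R$, where $R\in\mathbb N$.

Write $\hat J=\sum_xJ(x)$. Fix $T>0$, $s_0\in L^\infty(\mathbb T^d;[-1,1])$ and $g\in L^\infty(\mathbb T^d)$. Let $s_0^n(x)$ and $g^n(x)$ be their averages over $(x+[0,1)^d)/n$. We write $nT$ for its integer part.

There is one player at each $x\in(\mathbb Z/n\mathbb Z)^d$. The initial spins $\xi_x=\pm1$ are independent with means $s_0^n(x)$. Player $x$ has a unit Poisson random measure on $\mathbb R_+^2$, and the spin $\sigma_x$ flips at its atoms $(t,r)$ with $r\le a_x(t)$. The rates $a_x\ge0$ are bounded and predictable for the filtration generated by $\xi$ and all the Poisson measures. This includes feedback controls $a_x(t,\sigma(t-))$.

With $l(a)=\beta^{-1}a(\log a-1)$, the global cost is
$$\mathfrak C_n(a)=\mathbb E\Big[\int_0^{nT}\sum_x\Big(l(a_x)-\tfrac12\sigma_x(J*\sigma)_x\Big)dt+\sum_xg^n(x)\sigma_x(nT)\Big].$$
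Up to the unit of time, this is the global cost of [FKP, Section 2.1]. It is an exact potential for the open-loop game in which player $x$ pays the running cost $l(a_x)-\sigma_x(J*\sigma)_x$ and the terminal cost $g^n(x)\sigma_x(nT)$. Its minimizers are therefore Nash equilibria.

### 2.2. Alternate parameterization as a space-time Ising model

Extend the spins to space-time by $\sigma(t,z)=\sigma_{\lfloor z\rfloor}(t)$. Time is the coordinate with index $0$. Distances are in the sup-norm, and $Q_K=[-K,K]^D$.

A *region* $A$ is a finite union of unit lattice cubes in $\mathbb R^D$ or in a torus. It consists of maximal time segments. A *boundary condition* $\eta$ prescribes the spins outside $A$ and a value at each end of each segment, by default the adjacent outside value.

On each segment, weight the paths with the prescribed end values by Lebesgue measure on the ordered flip times, summed over the number of flips. Multiply by
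$$\exp\Big(\beta\sum_{\{x,x'\}}J(x-x')\int(\sigma_x\sigma_{x'}-1)\,dt\Big),$$
where the integral is over the times at which at least one of the two spins lies in $A$. This gives a measure $Z^\eta_A[\cdot]$ with total mass $Z^\eta_A$ and normalization $\mu^\eta_A$. These measures have the spatial Markov property, and sets at distance at least $R$ do not interact. Constant paths have weight one, so
$$Z_A^+[\sigma=+\text{ on }S]=Z^+_{A\setminus S}$$
for regions $S\subset A$.

We use three variants.

- An end value at time $nT$ may be summed over with the *terminal weight* $e^{-\beta g^n(x)\sigma_x}$.
- The free measure $\mu_A^0$ has free ends and no interaction with the outside.
- If $A$ is a whole space-time torus, there is no boundary. We write $\mu_A$ and $Z_A=Z_A^+$.

Let $\Omega_n=(0,nT)\times(\mathbb R/n\mathbb Z)^d$. Let $\mathbf Z^\xi$ be the measure on $\Omega_n$ with initial values $\xi$ and terminal weights. Constants $c,C>0$ may depend on $d,J,\beta,T$ and $\|g\|_\infty$.

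**Lemma 2.1 (Surgery).** *Suppose two systems, each a region with a boundary condition, differ only within a union $S$ of unit cubes. A changed end value or terminal weight counts as a change in the adjacent cube. If $\varphi\ge0$ depends only on spins at distance more than $1$ from $S$, then its weights in the two systems agree up to a factor $e^{C|S|}$.*

*Proof.* Fix the spins outside the $1$-neighborhood $S'$ of $S$. The weights outside $S'$ agree. Interactions involving $S'$ contribute a factor in $[e^{-C|S|},1]$. For given end values, a segment of integer length $\ell$ in $S'$ has total weight $\cosh\ell$ or $\sinh\ell$. Both lie in $[1,e^\ell]$. ∎

**Lemma 2.2.** *For every control $a$ and bounded measurable functional $F$ of the path,*
$$\beta\,\mathfrak C_n(a)+\tfrac12\beta\hat J|\Omega_n|+\mathbb EF\ \ge\ -\mathbb E\log\mathbf Z^\xi[e^{-F}].$$
*If $F=\mathrm{const}-\int h\sigma$ with $h$ bounded, a feedback control achieves equality.*

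*Proof.* Let $P^\xi$ be the law of the path for $a\equiv1$, given $\xi$. The relative entropy of the controlled law with respect to $P^\xi$ is at most the conditional mean of $\int\sum_x(a_x\log a_x-a_x+1)\,dt$, with equality for feedback controls. This follows from Girsanov's theorem and Jensen's inequality; see [BDM]. The measure $\mathbf Z^\xi$ equals $e^{|\Omega_n|}P^\xi$ times the interaction and terminal weights. The inequality is therefore the Gibbs variational principle.

Equality holds for a feedback control whose law is proportional to $e^{-F}\mathbf Z^\xi$. For affine $F$, take $a_x=\psi(t,\sigma^x)/\psi(t,\sigma)$. Here $\sigma^x$ is $\sigma$ flipped at $x$, and $\psi(t,\sigma)>0$ is the total tilted weight of the paths leaving $\sigma$ at time $t$. ∎

### 2.3. Survey of correlation inequalities

Replace each unit cube by $N$ vertices equally spaced in time. Give horizontal edges the couplings $J_e=\beta J(x-x')/N$. Give vertical edges the couplings defined by $e^{-2J_e}=1/N$. The weights $\prod_{e=yz}e^{J_e(\sigma_y\sigma_z-1)}$ define a classical Ising model on a finite graph. Its partition functions are Riemann sums for those above. As $N\to\infty$ they converge, and so do the joint laws of finitely many spins and integrals of spins.

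Thus the Griffiths and FKG inequalities, and those below, pass to continuous time. We call this model the *discretized model*.

Let $\langle\cdot\rangle$ and $\langle\cdot\rangle'$ be Ising models on one finite graph, with couplings $|J_e'|\le J_e$ and fields $|h'_y|\le h_y$. Write $\sigma_S=\prod_{y\in S}\sigma_y$. Under the product measure, conditionally on $q=\sigma\sigma'$, the spins $\sigma$ form a ferromagnet with nonnegative fields. Hence $\sigma_YF(q)$ has nonnegative mean whenever $F\ge0$ [Gi]. Taking $F=(1-q_S)(1\pm q_{S'})$ gives Lebowitz's inequality [Le]:
$$\langle\sigma_Y\rangle-\langle\sigma_Y\sigma_S\rangle\langle\sigma_S\rangle'\ \ge\ \big|\langle\sigma_Y\sigma_{S'}\rangle\langle\sigma_{S'}\rangle'-\langle\sigma_Y\sigma_S\sigma_{S'}\rangle\langle\sigma_S\sigma_{S'}\rangle'\big|.\tag{2.1}$$
Taking $F=1\pm q_Y$ gives $|\langle\sigma_Y\rangle'|\le\langle\sigma_Y\rangle$. Expanding the indicators, we get for every configuration $\zeta$
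$$\langle \mathbf 1\{\sigma=\zeta\text{ on }S\}\rangle'\le\langle \mathbf 1\{\sigma=+\text{ on }S\}\rangle.\tag{2.2}$$
Expanding the exponential gives $Z_A^\eta\le Z_A^+$ whenever all end values are prescribed.

The next inequality comes from the four-replica argument of Ellis and Monroe [EM].

**Lemma 2.3.** *If $J'=J$ and $|h'|\le h$, the covariances satisfy $\langle\sigma_y;\sigma_z\rangle\le\langle\sigma_y;\sigma_z\rangle'$.*

*Proof.* Take independent samples $\sigma^1,\sigma^2$ of the first model and $\sigma^3,\sigma^4$ of the second. Make the orthogonal change of variables
$$\begin{aligned}2\alpha_1&=\sigma^1+\sigma^2+\sigma^3+\sigma^4,& 2\alpha_2&=\sigma^1+\sigma^2-\sigma^3-\sigma^4,\\ 2\alpha_3&=\sigma^1-\sigma^2+\sigma^3-\sigma^4,& 2\alpha_4&=-\sigma^1+\sigma^2+\sigma^3-\sigma^4.\end{aligned}$$
The exponent of the joint weight is $\sum J_{yz}\,\alpha(y)\cdot\alpha(z)+\sum\big((h+h')\alpha_1+(h-h')\alpha_2\big)$, which has nonnegative coefficients.

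At one site, a monomial sums to zero by symmetry unless its four exponents have the same parity. Moreover $4\alpha_1\alpha_2\alpha_3\alpha_4=(\sigma^1\sigma^2-\sigma^3\sigma^4)^2$. Hence every monomial has nonnegative mean. Finally, $\langle\sigma_y;\sigma_z\rangle'-\langle\sigma_y;\sigma_z\rangle$ is the mean of $\alpha_3(y)\alpha_4(z)+\alpha_4(y)\alpha_3(z)$. ∎

## 3. Ising game and macroscopic limit

### 3.1. Problem statement and macroscopic scaling

Let $m=m(\beta)=\lim_K\mu^+_{Q_K}(\sigma(y))$. By monotonicity in the region, $m$ does not depend on $y$. For $A\subset\mathbb R^D$ we have $\mu_A^+(\sigma(y))\ge m$, with convergence to $m$ as $\operatorname{dist}(y,A^c)\to\infty$. Put $\beta_c=\inf\{\beta:m(\beta)>0\}$. It is finite in every dimension, and it equals $1$ for the chain with $J(\pm1)=1$ [BG]. From now on we assume:

**(A2)** $\beta>\beta_c$.

Let $\Omega=(0,T)\times\mathbb T^d$. Let $X$ be the unit ball of $L^\infty(\Omega)$ with the weak-$*$ topology, which is compact and metrizable. The macroscopic spin field is $s^n(y)=\sigma(ny)\in X$.

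**Proposition 3.1.** *There are constants $f,\kappa$ such that $\log Z^+_{\Omega_n}=f|\Omega_n|-2\kappa n^d+o(n^d)$.*

This is proved in Section 4.2. By Lemmas 2.1 and 2.2, the constant $\mathbf\Lambda=-f/\beta-\hat J/2$ is the limiting optimal cost per player and unit time. The rescaled cost is
$$\mathcal C^n(a)=n^{-d}\big(\mathfrak C_n(a)-\mathbf\Lambda|\Omega_n|\big).$$

### 3.2. Preliminary results

The next two results take the place of the double-well structure of the mean-field game. They are proved in Section 3.4.

**Proposition 3.2.** *The function $m$ is left-continuous at $\beta$.*

**Proposition 3.3.** *For each $\epsilon>0$ there is an integer $j$ with the following property. For all large multiples $K$ of $j$ and all $N\ge N(K)$, the average of $\langle\sigma_y\sigma_z\rangle^0_{Q_{3K}}$ over $y,z\in Q_K$ in the discretized model is at least $m^2-\epsilon$.*

Define the *excess* of a boundary condition by
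$$\mathcal E(\eta;A)=\log(Z_A^+/Z_A^\eta).$$
Let $B\subset A$ be regions, and let $\eta$ be defined also inside $A$, constant on unit cubes. Call a cube of $A\setminus B$ *exceptional* if $\eta$ is not constant within distance $R$ of it, or if it touches an end where initial values or terminal weights are imposed.

**Lemma 3.4.** *If there are $\mathcal N$ exceptional cubes, then for every $h\ge0$*
$$\log\frac{Z_A^+[e^{h\int_A\sigma}]}{Z_A^\eta[e^{h\int_A\eta\sigma}]}\le\mathcal E(\eta;B)+2h|B|+(C+2h)\mathcal N.$$

*Proof.* Let $B'$ be the union of $B$ and the exceptional cubes, and put $S=A\setminus B'$. In the tilted $\eta$-system the event $\{\sigma=\eta\text{ on }S\}$ has weight $e^{h|S|}Z^\eta_{B'}[e^{h\int_{B'}\eta\sigma}]$. The same formula holds with $+$ in place of $\eta$.

By (2.2), the probability of the first event is at most that of the second. This remains true with terminal weights, which only mix over end values. Hence the left side is at most $\mathcal E(\eta;B')+2h|B'|$. Apply Lemma 2.1 to replace $B'$ by $B$. ∎

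### 3.3. Macroscopic energy

Let $B^i=\{y:|y_i|<D,\ |y_j|<1\text{ for }j\ne i\}$. For a unit vector $\nu$, let $i=i(\nu)$ be the first index maximizing $|\nu_i|$. The plane $\nu^\perp$ cuts $B^i$ in a set of area $2^d/|\nu_i|$. On each unit cube, let $\eta_\nu$ be the sign of $y\cdot\nu$ at the center, with ties resolved as $+$. Define
$$\tau(\nu)=\lim_{\ell\to\infty}\frac{|\nu_i|}{(2\ell)^d}\,\mathcal E(\eta_\nu;\ell B^i).$$
For $u=\pm1$, $s\in[-1,1]$ and a constant $g$, define
$$\tau^{init}(s,u)=\lim_{\ell\to\infty}\frac{\mathbb E\,\mathcal E(\eta;\ell B^0\cap\{t>0\})}{(2\ell)^d},\qquad \tau^{end}(u,g)=\lim_{\ell\to\infty}\frac{\mathcal E(\eta;\ell B^0\cap\{t<0\})}{(2\ell)^d}.$$
In both limits $\eta=u$ except on the face $\{t=0\}$. On that face we impose independent spins of mean $s$ in the first case, and the weights $e^{-\beta g\sigma}$ in the second.

**Proposition 3.5.** *These limits exist. They are Borel functions, bounded for bounded $g$, and $\tau$ is even.*

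*Proof.* We use subadditivity, as in [MMR]. By Lemma 2.1 each excess is $O(\ell^d)$. For $L\gg\ell$, place translates of $\ell B^i$ in $LB^i$, centered within distance $1$ of $\nu^\perp$, in a grid with gaps $R$ in the directions $j\ne i$. There is room for $(1+O(1/\ell+\ell/L))(L/\ell)^d$ of them, and they do not interact.

By Lemma 2.1 each translate has excess $\mathcal E(\eta_\nu;\ell B^i)+O(\ell^{d-1})$. At most $CL^d(1/\ell+\ell/L)$ cubes are exceptional. Lemma 3.4 with $h=0$ now shows that the upper limit does not exceed the lower limit. The boundary cells are treated in the same way, after taking expectations. Evenness follows from the spin flip and Lemma 2.1. ∎

The terms of (1.2) are
$$\beta\bar L=\tau,\qquad \beta V^{init}(s,mu)=\tau^{init}(s,u)+\kappa,\qquad \beta V^{end}(mu,g)=\tau^{end}(u,g)+\kappa.$$
The values $\bar s(0,\cdot)$ and $\bar s(T,\cdot)$ are $BV$ traces. We set $\bar V=+\infty$ on the rest of $X$, and we write $\mathcal V=\beta\bar V-2\kappa$.

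### 3.4. Proofs

#### 3.4.1. Proof of Proposition 3.2

The combination of random currents with the Burton–Keane argument [BK] comes from [ADS] and [Ra]. We give a finite-volume version that is uniform in the mesh.

*Step 1.* Let $\mu^+_{\beta'}$ be the infinite-volume plus state, restricted to the points of $\mathbb Z^D$. Its correlations increase with $\beta'$. Let $\bar\mu$ be its limit as $\beta'\uparrow\beta$, and put $m_-=\bar\mu(\sigma_0)>0$.

Fix $\beta'\in(\beta_c,\beta)$ and put $m'=m(\beta')$. Inequality (2.1), with $Y=S=\{y\}$ and $S'=\{z\}$, gives in the limit
$$m_--m'\ge m'\,\bar\mu(\sigma_y\sigma_z)-m_-\,\mu^+_{\beta'}(\sigma_y\sigma_z).$$
By monotonicity in the region, $\mu^+_{\beta'}(\sigma_y\sigma_z)\to m'^2$ as $|y-z|\to\infty$. Letting then $\beta'\uparrow\beta$, we find $\limsup\bar\mu(\sigma_y\sigma_z)\le m_-^2$. Thus averages of $\sigma$ over large boxes converge to $m_-$ in $L^2(\bar\mu)$.

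*Step 2.* We claim that every $Y\subset\mathbb Z^D$ of even cardinality $k$ satisfies
$$m^k\le\sum_{S\subset Y,\ |S|\ge k-2}\bar\mu(\sigma_S).\tag{3.1}$$
Granting this, choose the $k$ points independently and uniformly in a growing box. Step 1 gives $m^k\le k^2m_-^{k-2}$. Letting $k\to\infty$ yields $m\le m_-$, as required.

To prove (3.1), work in the discretized box $Q_L$ and represent the plus boundary by a ghost vertex. A current $\mathbf n$ assigns a nonnegative integer to each edge and has weight $\prod_eJ_e^{\mathbf n_e}/\mathbf n_e!$. Its sources are the non-ghost vertices of odd degree.

Under $\mathbf P^Y$, let $\mathbf n_1,\mathbf n_2$ be independent. The first has sources $Y$. The second has no sources and uses no ghost edges. An edge is *open* if $\mathbf n_1+\mathbf n_2>0$ on it, and clusters are formed by open non-ghost edges. The switching lemma ([ADS], with the same proof for general source sets) states that for $S\subset Y$
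$$\langle\sigma_Y\rangle^+\,\mathbf P^Y(\text{every cluster meets $S$ in an even set})=\langle\sigma_{Y\setminus S}\rangle^+\langle\sigma_S\rangle^0.$$

Call a cluster *odd* if it meets $Y$ in an odd set. If there are at most two odd clusters, the event above occurs for some $S$ with $|S|\ge k-2$. Every odd cluster meets an open ghost edge.

Let $B\supset Y$ be a box of fixed size away from $\partial Q_L$. Let $\mathcal T$ be the event that, after deleting the edges inside $B$, three distinct clusters join $B$ to open ghost edges. Three odd clusters imply $\mathcal T$, so
$$\langle\sigma_Y\rangle^+\le\sum_{|S|\ge k-2}\langle\sigma_S\rangle^0+\langle\sigma_Y\rangle^+\mathbf P^Y(\mathcal T).\tag{3.2}$$

*Step 3.* Put $\Xi=\prod_{e\subset B}\cosh^2J_e$, and let $S_1,S_2\subset B$ be even sets. We show that, uniformly for large $N$, pairs of currents on $B$ with sources $S_1,S_2$ have total weight at most $C_B\Xi$. We also show that those whose open edges connect $B$ have weight at least $\Xi/C_B$.

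The currents with a given set $O$ of odd edges have weight $\prod_e\cosh J_e\prod_{e\in O}\tanh J_e$. The sources and the horizontal part of $O$ determine its vertical part. Also $\sum_{e\text{ horizontal}}\tanh J_e\le C|B|$. This gives the upper bound.

For the lower bound, give each pair of nearest-neighbor time lines one or two odd edges, and give other pairs none. These numbers can be chosen so that every line has the parity required by $S_i$, because $|S_i|$ is even and the graph of lines is connected. Summing over the positions of these edges gives a factor at least $c$ per pair. The vertical edges contribute at least $\big(\frac{N-1}{N+1}\big)^{N|B|}$.

Given the parities, each vertical edge is independently closed with probability at most $\cosh^{-2}J_e\le4/N$. So all of them are open with probability at least $e^{-C|B|}$, and then $B$ is connected.

The event $\mathcal T$ depends only on edges not inside $B$. Summing first over the edges inside $B$ therefore gives
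$$\langle\sigma_Y\rangle^+\mathbf P^Y(\mathcal T)\le C_B^2\,\mathbf P^\emptyset(\mathcal T,\ B\text{ is connected by its own edges}).\tag{3.3}$$

*Step 4.* Consider $c_BL^D$ disjoint translates of $(Y,B)$. Attach a leaf at each open ghost edge, and contract each translate for which the event on the right of (3.3) occurs. Each contracted vertex separates three leaves of its component. It therefore has degree at least three in a minimal forest joining the leaves within each component. So the number of such translates is at most the number of open ghost edges.

Under $\mathbf P^\emptyset$, a ghost edge is open with probability at most $\min(1,J_e)$, because the mean of $\mathbf n_{1,e}$ is at most $J_e$. The expected number of open ghost edges is thus at most $CL^d$. Hence the last term of (3.2) is $O(1/L)$ on average over the translates, uniformly in $N$.

Let $N\to\infty$. We have $\mu^+_{Q_L}(\sigma_Y)\ge m^k$. By continuity in $\beta$ in finite volume, we also have $\mu^0_{Q_L}(\sigma_S)\le\bar\mu(\sigma_S)$. Letting $L\to\infty$ proves (3.1). ∎

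#### 3.4.2. Proof of Proposition 3.3

For $\rho\le1$, use horizontal couplings $\rho\beta J/N$ and vertical couplings $e^{-2J_e}=1/(\rho N)$. After a time change, the continuum limit is the model at $\rho^2\beta$. All couplings increase with $\rho$. For a nearest-neighbor edge of length $|e|\in\{1,1/N\}$ we have $\dot J_e:=\partial_\rho J_e\ge c/(N|e|)$.

Take $\epsilon$ small. By Proposition 3.2, choose $\rho_0<1$ and $0<m_0<m(\rho_0^2\beta)$ with $m_0^2>m^2-\epsilon$. Put $\rho_1=(1+\rho_0)/2$. Constants in this proof may depend on these choices.

*Step 1: short distances.* Let $\Delta_K(e)\ge0$ be the difference between the plus and free two-point functions in $Q_K$ across the edge $e$. We have
$$e^{-CK^d}\le Z^+_{Q_K}/Z^0_{Q_K}\le1.$$
Indeed, the lateral boundary costs at most $e^{-CK^d}$, and by FKG all end vertices are $+$ with free probability at least $2^{-CK^d}$. Differentiate the logarithm of this ratio in $\rho$. The boundary edges contribute $O(K^d)$, so
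$$\int_{\rho_0}^{\rho_1}\sum_{e\subset Q_K}\dot J_e\,\Delta_K(e)\,d\rho\le CK^d.$$

If $e,e'\subset Q_K$ are translates of each other, monotonicity in the region gives $\Delta_{3K}(e)\le\Delta_K(e')$. Hence for some $\rho\in[\rho_0,\rho_1]$, every nearest-neighbor edge $e\subset Q_K$ satisfies $\Delta_{3K}(e)\le C|e|/K$.

Let $G^+$ and $G$ be the plus and free two-point functions in $Q_{3K}$. For large $N$ we have $G^+\ge m_0^2$. Inequality (2.1), with $Y=S=\{y,y'\}$ and $S'=\{z,y\}$, gives
$$\Big|\frac{G(z,y)}{G^+(z,y)}-\frac{G(z,y')}{G^+(z,y')}\Big|\le m_0^{-4}\Delta_{3K}(yy').$$
The ratio equals $1$ at $y=z$. Summing along a path, we obtain
$$G(z,y)\ge m_0^2-C|z-y|/K\qquad(z,y\in Q_K).$$
By monotonicity this holds for all $\rho\in[\rho_1,1]$.

Two facts follow for large $K$. First, for some fixed $j$, we have $G\ge m^2-2\epsilon$ within each cube of the partition of $Q_K$ into cubes of side $K/j$. Second, chaining with $G(z,y)\ge G(z,w)G(w,y)$ gives $G\ge c$ on $Q_K\times Q_K$.

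*Step 2: rank one.* Apply (2.1) to two copies of the free measure, with $\sigma_Y=\sigma_z\sigma_w\sigma_y\sigma_{y'}$, $S=\{y,y'\}$ and $S'=\{z,y\}$. This gives
$$\langle\sigma_z\sigma_w;\sigma_y\sigma_{y'}\rangle\ge|G(z,y)G(w,y')-G(w,y)G(z,y')|.$$
For $z,w\in Q_K$ put $\phi=G(z,\cdot)/G(w,\cdot)$. Then
$$\partial_\rho G(z,w)\ge c\sum_{e=yy'\subset Q_K}\dot J_e\,|\phi(y)-\phi(y')|.$$
The sum controls the total variation of $\phi$ in $Q_K$, uniformly in $N$. By the $L^1$ Poincaré inequality, the average of $|\phi(y)-\phi(y')|$ over all $y,y'\in Q_K$ is at most $CK^{-d}\partial_\rho G(z,w)$.

Integrate over $\rho\in[\rho_1,1]$ and use $0\le G\le1$. For some such $\rho$, the average of
$$|G(z,y)G(w,y')-G(w,y)G(z,y')|$$
over $z,w,y,y'\in Q_K$ is at most $CK^{-d}$.

Now restrict $z,y$ to one cube $S$ of the partition and $w,y'$ to another, $S'$. Writing $\bar G$ for averages over pairs of cubes, we get
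$$\bar G(S,S')^2\ge\bar G(S,S)\bar G(S',S')-CK^{-d}\ge(m^2-2\epsilon)^2-CK^{-d}.$$
For large $K$ this gives $\bar G(S,S')\ge m^2-3\epsilon$ for all $S,S'$. The bound persists at $\rho=1$. ∎

## 4. Main result

**Theorem 4.1.** *Assume* (A1) *and* (A2)*.*

1. *Let $a^n$ be any controls. Along a subsequence, the laws of $s^n$ converge to a law $\pi$ on $X$. Along any such subsequence,*
$$\liminf\mathcal C^n(a^n)\ge\int\bar V\,d\pi.$$
*In particular, if the costs are bounded, then $\pi$ is concentrated on $BV(\Omega;\{\pm m\})$.*
2. *For every $\bar s\in BV(\Omega;\{\pm m\})$ there are feedback controls $a^n$ such that $s^n\to\bar s$ in probability and $\mathcal C^n(a^n)\to\bar V(\bar s)$.*
3. *$\bar V$ is lower semicontinuous, and $\bar L$ extends to a norm on $\mathbb R^D$.*

The last sentence of Theorem 1.1 follows from these statements and the compactness of $X$.

The next theorem is the counterpart for (1.1) of the large deviation principle behind the classical Wulff construction.

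**Theorem 4.2.** *Assume* (A1) *and* (A2)*. Consider the space-time Ising measure on the torus with sides $(nT,n,\dots,n)$, that is, the path measure of $\operatorname{Tr}e^{-nTH}$. Then $s^n$ satisfies a large deviation principle in the weak-$*$ topology with speed $n^d$. The rate is $\int_\Sigma\tau(\nu)\,d\mathcal H^d$ on $BV$ functions on the limit torus with values $\pm m$, and $+\infty$ elsewhere.*

### 4.1. Compactness

Let $A_n$ be space-time tori whose sides, divided by $n$, converge to positive limits. For $v$ in the unit ball of $L^\infty$ of the limit torus, put
$$I(v)=\sup_E\,\liminf_n\big(-n^{-d}\log\mu_{A_n}(s^n\in E)\big),$$
where $E$ ranges over neighborhoods of $v$. Write $|\nabla v|$ for the total variation measure.

**Proposition 4.3.** *If $I(v)<\infty$, then $v$ is a $BV$ function with values $\pm m$, and its total variation is at most $CI(v)$. Consequently $s^n$ converges in law to the constants $m$ and $-m$, each with probability $1/2$.*

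*Proof.* We use Pisztora's coarse graining [Pi] for the random-cluster representation of the discretized model. The Edwards–Sokal coupling and the comparison of boundary conditions are as in [Gr]. All estimates are uniform for large $N$. Fix a small $\epsilon>0$ and a macroscopic cube $Q$ of side $r$.

*Step 1: tiles.* Choose $k>R$ so that a cube of side $k$ with plus boundary condition has mean magnetization below $m+\epsilon$. Divide $nQ$, apart from a layer of bounded width, into such cubes, which we call tiles. A vertex is *escaping* if its cluster leaves its tile.

Given the edges not touching a tile, the expected density of escaping vertices in it is at most $m+\epsilon$, by comparison with the wired measure. Tiles in the same one of the $2^D$ parity classes touch no common edge. We apply the Azuma–Hoeffding inequality to each class. In a cube made of $\ell$ tiles, the escaping density is then at most $m+2\epsilon$, except with probability $Ce^{-c_\epsilon\ell}$. This holds conditionally on the edges not touching that cube.

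*Step 2: blocks.* Let $K$ be a large multiple of $k$ as in Proposition 3.3. The blocks are the cubes $Q_K+Kb$, $b\in\mathbb Z^D$, aligned with the tiles. Their environments are $Q_{3K}+Kb$, and we keep only blocks whose environment lies in $nQ$. Let $\theta_1\ge\theta_2\ge\cdots$ be the densities in a block of the clusters of the configuration restricted to its environment.

Call the block *good* if $\theta_1\ge m-\sqrt\epsilon$ and each of its $2^D$ subcubes of side $K$ has escaping density at most $m+2\epsilon$.

Condition on the edges not inside the environment. Comparison with the free measure and Proposition 3.3 give $\mathbb E\sum_i\theta_i^2\ge m^2-\epsilon$. By Step 1, the condition on the escaping densities holds with probability tending to one as $K\to\infty$. When it holds,
$$\theta_1\le m+2\epsilon,\qquad \sum_i\theta_i^2\le(m+2\epsilon)\theta_1+(k/2K)^D.$$
Markov's inequality for $m+2\epsilon-\theta_1$ now shows that the block is bad with conditional probability at most $C\sqrt\epsilon$.

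The largest cluster of a good block consists of escaping vertices. It therefore has density at least $m-C\sqrt\epsilon$ in each subcube. Adjacent good blocks share a subcube with escaping density at most $m+2\epsilon$, so their largest clusters intersect.

*Step 3: macroscopic cubes.* We use two known theorems.

- Suppose each site of a $\{0,1\}$-valued field is open with probability at least $1-\delta$, given all sites beyond a fixed distance. Then the field dominates Bernoulli percolation with a parameter tending to $1$ as $\delta\to0$ [LSS].
- For $\gamma>0$ and $p$ close enough to $1$, Bernoulli site percolation in $\{1,\dots,L\}^D$ has a cluster of at least $(1-\gamma)L^D$ sites, except with probability $e^{-cL^{D-1}}$ for large $L$ [DP].

Given $\gamma>0$, take $\epsilon$ small and apply these to the good blocks. Conditionally on the edges not inside $nQ$, the configuration in $nQ$ has a cluster of density at least $m-\gamma$, except with probability $e^{-c_\gamma(rn)^d}$. These bounds multiply over disjoint cubes.

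Now give the clusters independent signs. Non-escaping clusters have volume at most $k^D$. By Step 1 and Hoeffding's inequality, outside an event of probability $e^{-c'n^D}$ the escaping density is at most $m+\gamma$ and the remaining vertices contribute at most $\gamma$ to the mean spin. Here $c'>0$ depends on $\gamma$ and $r$. The mean spin $s_Q$ on $nQ$ then satisfies $|s_Q|\le m+2\gamma$. It also satisfies $|s_Q|\ge m-4\gamma$ if the large cluster exists.

Let $N\to\infty$. For any $M$ disjoint closed cubes of side $r$ and all large $n$, we obtain
$$\mu_{A_n}(|s_Q|>m+2\gamma)\le e^{-c'n^D},$$
$$\mu_{A_n}(|s_Q|<m-4\gamma\text{ for all $M$ cubes})\le e^{-c_\gamma M(rn)^d}+Me^{-c'n^D}.$$

*Step 4.* Suppose $I(v)<\infty$. Let $v_r(y)$ be the mean of $v$ on the cube of side $r$ centered at $y$. The first estimate gives $|v|\le m$. By the second, at most $I(v)/(c_\gamma r^d)$ disjoint cubes can be centered in $\{|v_r|<m-4\gamma\}$. This set therefore has measure at most $C_\gamma I(v)r$. Letting $r\to0$ and then $\gamma\to0$ gives $|v|=m$ almost everywhere.

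Take $\gamma=m/8$ and truncate $v_r$ at $\pm m/2$. The gradient of the truncation is at most $C/r$ and vanishes almost everywhere off the set above. The truncations converge to $v/2$ in $L^1$, which proves the $BV$ bound.

In particular, $I(v)>0$ unless $v\equiv m$ or $v\equiv-m$. Compactness and the spin flip give the last assertion. ∎

### 4.2. Patching lemma

Let $U=[0,K]^D$. Its *plate* normal to $e_i$ is
$$P=\{y\in[1,K-1]^D:\lfloor K/2\rfloor\le y_i\le\lfloor K/2\rfloor+R\}.$$

**Lemma 4.4.** *For each $\epsilon>0$ there is $C_\epsilon$ such that, for all large $K$ and all boundary conditions $\eta$,*
$$0\le\log\frac{\mu_U^+(\sigma=+\text{ on }P)}{\mu_U^\eta(\sigma=+\text{ on }P)}\le\epsilon|P|+C_\epsilon\int_P\big(\mu_U^+(\sigma)-\mu_U^\eta(\sigma)\big).$$

*Proof.* Put
$$F(h)=\log\mu_U^+\big(e^{-h\int_P(1-\sigma)}\big)-\log\mu_U^\eta\big(e^{-h\int_P(1-\sigma)}\big).$$
Then $F(0)=0$, and $F(\infty)$ is the quantity to be estimated. The derivative $F'(h)$ is the difference of the two magnetizations on $P$ in the field $h\mathbf 1_P$. It is nonnegative by FKG. By Lemma 2.3, $F$ is concave on $[0,\infty)$, so $F(h_0)\le h_0F'(0)$.

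It remains to bound $F(\infty)-F(h_0)$. Let $S$ be a unit cube of $P$, and let $S^*\subset U$ be its union with its two neighbors in time. By FKG, the tilted $\eta$-measure dominates on $S^*$ the measure $\mu^-_{S^*}$ with field $h\mathbf 1_S$. Hence
$$F'(h)\le-|P|\,\frac d{dh}\log\mu^-_{S^*}\big(e^{-h\int_S(1-\sigma)}\big).$$
Integrating gives
$$F(\infty)-F(h_0)\le|P|\log\frac{\mu^-_{S^*}\big(e^{-h_0\int_S(1-\sigma)}\big)}{\mu^-_{S^*}(\sigma=+\text{ on }S)}.$$
The logarithm tends to zero as $h_0\to\infty$. Take $C_\epsilon=h_0$ large. ∎

By Lemma 2.1, the numbers $-K^{-d}\log\mu_U^+(\sigma=+\text{ on }P)$ are bounded. Fix a sequence $K\to\infty$ along which they converge for every direction $i$, with limits $w_i$. We use only such $K$ below.

Let $A_n$ be either a torus as in Section 4.1 or $\Omega_n$. A *slab* is a lattice box of thickness $R$ in one direction, with its other sides of order $n$. A *wall* $W\subset A_n$ is a union of a bounded number of slabs. We require parallel slabs to be at distance of order $n$ from each other. In $\Omega_n$, slabs normal to $e_0$ must also be at distance of order $n$ from the initial and final times. Let $\mathfrak w(W)$ be the sum over the slabs of $w_i$ times the base area, where $e_i$ is the normal of the slab.

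A *moving wall* is a family $(W_\ell)_{0\le\ell<\theta n}$ of walls with uniform constants, in which each slab advances one unit in its normal direction when $\ell$ increases by one. The lateral sides may vary. A *sign* for it is a $\pm1$-valued function $\eta$, constant on unit cubes, such that in each $W_\ell$ only $o(n^d)$ pairs of adjacent cubes have opposite signs.

**Proposition 4.5 (Patching).**

(a) *Every wall satisfies $Z^+_{A_n\setminus W}\le e^{-\mathfrak w(W)+o(n^d)}Z^+_{A_n}$.*

(b) *For each $\epsilon>0$ there is $\delta>0$ with the following property. Given a moving wall with sign $\eta$, let*
$$E_n=\Big\{\sum_\ell\int_{W_\ell}(m-\eta\sigma)\le\delta\sum_\ell|W_\ell|\Big\}.$$
*Then, for some $c'>0$ and uniformly in the boundary condition $\zeta$ on $A_n$,*
$$Z^\zeta_{A_n}[E_n]\le e^{o(n^d)}\max_\ell\Big(e^{\mathfrak w(W_\ell)+\epsilon|W_\ell|}\,Z^{\zeta,\eta}_{A_n\setminus W_\ell}\Big)+e^{-c'n^D}Z^\zeta_{A_n}.$$
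*On the right, the boundary condition on $W_\ell$ is $\eta$.*

*Proof.* Fix a large $K$. For large $n$, choose a family $\mathcal U_\ell$ of translates of $U$ in the interior of $A_n$, at mutual distance at least $R$. We arrange that their plates $P_U$ lie in $W_\ell$, have constant sign $\eta_U$, and cover all but $C|W_\ell|/K$ of the wall. Put
$$\pi_\ell=\prod_{U\in\mathcal U_\ell}\mu_U^+(\sigma=+\text{ on }P_U).$$
Then $|\log\pi_\ell+\mathfrak w(W_\ell)|\le o_K(1)|W_\ell|$. Given the spins outside these cubes, the cubes are independent, with laws $\mu_U^\sigma$.

For (a), use the same construction with $\eta=+$. By the first inequality of Lemma 4.4, the plates are all $+$ with probability at most $\pi_\ell$. Use Lemma 2.1 to pass from the plates to the wall, and let $K\to\infty$.

For (b), take $\delta=\epsilon/C_\epsilon$ and define the deficit
$$\mathfrak d_\ell=\sum_{U\in\mathcal U_\ell}\int_{P_U}\big(\mu_U^+(\sigma)-\eta_U\mu_U^\sigma(\sigma)\big).$$
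It depends only on spins outside the cubes of $\mathcal U_\ell$. Write its integrand as
$$\big(\mu_U^+(\sigma)-m\big)+\big(m-\eta_U\sigma\big)+\eta_U\big(\sigma-\mu_U^\sigma(\sigma)\big),$$
and sum over $\ell$. Put $\mathsf V=\sum_\ell|W_\ell|$, which is of order $n^D$. For large $K$ the first term contributes at most $\delta \mathsf V$, and on $E_n$ the second contributes at most $2\delta \mathsf V$.

For the third term, split all the cubes, over all $\ell$, into a bounded number of non-interacting families. The number of families depends on $K$ but not on $n$. Within one family the contributions are conditionally independent, centered and bounded. By Hoeffding's inequality the third term contributes at most $\delta \mathsf V$, except with probability $e^{-c'n^D}$.

Writing $\mu=\mu^\zeta_{A_n}$, we conclude that
$$\mu(E_n)\le\sum_\ell\mu(\mathfrak d_\ell\le4\delta|W_\ell|)+e^{-c'n^D}.$$
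Lemma 4.4 and the spin flip give
$$\mu(\sigma=\eta\text{ on the plates of }\mathcal U_\ell)\ge\pi_\ell\,e^{-5\epsilon|W_\ell|}\,\mu(\mathfrak d_\ell\le4\delta|W_\ell|).$$
By Lemma 2.1, the weight of the event on the left is at most $e^{C|W_\ell|/K}Z^{\zeta,\eta}_{A_n\setminus W_\ell}$. For large $K$ this proves (b) with $6\epsilon$ in place of $\epsilon$, which suffices. ∎

*Proof of Proposition 3.1.* Let $A_n$ be a torus, and let $W$ be a wall of slabs that go all the way around it. Move $W$ by translation along $(1,\dots,1)$, with sign $+$. By Proposition 4.3, $E_n$ has probability at least $1/3$ for large $n$. Proposition 4.5 and translation invariance give
$$\log Z_{A_n}=\log Z^+_{A_n\setminus W}+\mathfrak w(W)+o(n^d).\tag{4.1}$$

Let $p(L)$ be the logarithm of the partition function of the torus with sides $L=(L_0,\dots,L_d)$. Cutting into large fixed cubes and using Lemma 2.1 shows that $p(L)/\prod_iL_i$ has a limit $f$.

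Apply (4.1) to the torus $L$ with one slab in each direction. Apply it also to the torus $2L$ with two equally spaced slabs in each direction. The second complement consists of $2^D$ copies of the first, and $\mathfrak w$ is also multiplied by $2^D$. Thus
$$p(2L)=2^Dp(L)+o(|L|^d).$$
This holds along every sequence with converging aspect ratios, hence uniformly for bounded aspect ratios. Summing over successive doublings gives $p(L)=f\prod_iL_i+o(|L|^d)$.

Finally, apply (4.1) with $L=(nT+R,n,\dots,n)$ and a single slab normal to $e_0$, whose complement is $\Omega_n$. The proposition follows with $2\kappa=w_0-fR$. ∎

### 4.3. Proof of Theorem 4.1(1) by lower semicontinuity

Put $\mathbf M^\xi=\mathbf Z^\xi/Z^+_{\Omega_n}$. By Lemma 2.1, its mass lies between $e^{-Cn^d}$ and $e^{Cn^d}$. By Lemma 2.2 and Proposition 3.1, every continuous $F$ on $X$ satisfies
$$\beta\,\mathcal C^n(a)-2\kappa+\mathbb EF(s^n)\ge-n^{-d}\,\mathbb E\log\mathbf M^\xi\big[e^{-n^dF(s^n)}\big]+o(1).\tag{4.2}$$
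When $F$ is affine with a bounded kernel, a feedback control achieves equality.

We localize by a blow-up and covering argument, in the manner of [FM] and [CP]. Let $v=mu\in BV(\Omega;\{\pm m\})$, and let $\mathfrak m$ be the restriction of $\mathcal H^d$ to $\Sigma\cup\partial\Omega$. Constants may now depend on $v$.

A *cell* is a set $B_j=(y_j+r_jB^{i_j})\cap\Omega$ with a profile $u_j$, of one of two types.

- If $y_j\in\Sigma$, then $i_j=i(\nu(y_j))$, the closed cell lies in $\Omega$, and $u_j=\operatorname{sign}((\cdot-y_j)\cdot\nu(y_j))$.
- If $y_j\in\partial\Omega$, then $i_j=0$, and $u_j$ is the constant given by the trace of $u$ at $y_j$.

Put $\Gamma_j=\partial B_j\cap\Omega$. Let $B_{j,n}\subset nB_j$ be a lattice translate of $\ell B^{i_j}$, or of its relevant half, with $\ell=r_jn-O(1)$, at distance more than $R+2$ from $n\Gamma_j$. Let $\eta_j$ be the majority value of $u_j(\cdot/n)$ on each unit cube. On $\partial\Omega_n$, complete $\eta_j$ by the initial spins or the terminal weights. Set
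$$\mathcal E_n=\sum_j\mathcal E(\eta_j;B_{j,n}).$$

**Lemma 4.6.** *For each $\epsilon_1>0$ there are finitely many cells with disjoint closures and $r_j<\epsilon_1$ such that:*

(i) *$\sum_jr_j^d\le\mathfrak m(\bar\Omega)$, and the closed cells cover all but $\epsilon_1$ of the mass of $\mathfrak m$;*

(ii) *$|\nabla u|(\Gamma_j)=0$ and $\int_{\Gamma_j}|u-u_j|\,d\mathcal H^d\le\epsilon_1r_j^d$;*

(iii) *the variance of $n^{-d}\mathcal E_n$ tends to zero, and its mean is within $C\epsilon_1$ of $\mathcal V(v)$ for large $n$.*

*Proof.* Write $\mathcal V(v)=\int e\,d\mathfrak m$, where the density $e$ is bounded. By the blow-up and trace theorems for $BV$ functions [AFP], the following hold at $\mathfrak m$-almost every point $y$.

- The rescalings of $u$ converge in $L^1$ to the profile at $y$.
- We have $r^{-d}\mathfrak m(y+r\bar B^i)\to2^d/|\nu_i|$, with $\nu=e_0$ on $\partial\Omega$.
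- The point is a Lebesgue point of $e$, and also of $s_0$ and $g$ if it lies on $\partial\Omega$.

By Fubini's theorem there are arbitrarily small radii for which (ii) holds and the errors in these limits are below $\epsilon_1$. Morse's covering theorem [Mo], which extends Besicovitch's theorem to centered boxes of finitely many shapes, selects disjoint cells satisfying (i).

On an initial cell, couple $\xi$ with independent spins of mean $s_0(y_j)$. The expected number of disagreements is $O(\epsilon_1(r_jn)^d)$. On a terminal cell, replace $g$ by $g(y_j)$. Lemma 2.1 and Proposition 3.5 then give
$$n^{-d}\,\mathbb E\,\mathcal E(\eta_j;B_{j,n})=\int_{\bar B_j}e\,d\mathfrak m+O(\epsilon_1r_j^d)+o(1).$$
Summing over $j$ gives the estimate for the mean. Changing one initial spin changes $\mathcal E_n$ by at most $C$. By the Efron–Stein inequality, its variance is at most $Cn^d$. ∎

**Proposition 4.7.** *If $v\in X$ and $b<\mathcal V(v)$, then $v$ has an open neighborhood $E$ such that $\mathbf M^\xi[s^n\in E]\le e^{-bn^d}$ with probability tending to one.*

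*Proof.* Suppose first that $\mathcal V(v)=\infty$. The system on $\Omega_n$ differs from the torus with sides $(nT+R,n,\dots,n)$ in $O(n^d)$ cubes. Changing the spins near these cubes moves $s^n$ by $o(1)$ in $L^1$. Lemma 2.1 and Proposition 4.3 give the claim.

Now let $v=mu\in BV(\Omega;\{\pm m\})$. Fix $\epsilon>0$ and take $\delta$ from Proposition 4.5. Take cells from Lemma 4.6, with $\epsilon_1$ small compared with $\epsilon$ and $\delta$.

Let $B^\ell_{j,n}$ be obtained by moving inward by $\ell$ those faces of $B_{j,n}$ that do not lie on $\partial\Omega_n$. Consider the moving wall
$$W_\ell=\bigcup_j\big(B^\ell_{j,n}\setminus B^{\ell+R}_{j,n}\big),\qquad0\le\ell<\theta n,$$
with sign $\eta_j$ in the $j$th cell. By (i), $|W_\ell|\le Cn^d$.

Choose $\theta$ so small that $\theta\sum_jr_j^{d-1}\le\epsilon_1$. By (ii), we can also make the average of $m-u_jv=m|u-u_j|$ over the inner $\theta$-collars of the $\Gamma_j$ smaller than $\delta/2$. There is then a neighborhood $E$ of $v$ such that $\{s^n\in E\}\subset E_n$ for large $n$.

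The wall separates the boxes $B^{\ell+R}_{j,n}$ from each other and from the remaining region. That region has at most $C\epsilon_1n^d$ terminal ends. For each choice of their values, its partition function is at most the plus partition function. Therefore
$$Z^{\xi,\eta}_{\Omega_n\setminus W_\ell}\le Z^+_{\Omega_n\setminus W_\ell}\exp\Big(C\epsilon_1n^d-\sum_j\mathcal E(\eta_j;B^{\ell+R}_{j,n})\Big).$$
By Lemma 3.4 with $h=0$, the last sum is at least $\mathcal E_n-C\epsilon_1n^d$.

Insert this into Proposition 4.5(b), and apply Proposition 4.5(a) to $Z^+_{\Omega_n\setminus W_\ell}$. The wall costs $\mathfrak w(W_\ell)$ cancel, leaving
$$\mathbf M^\xi[s^n\in E]\le e^{-\mathcal E_n+C\epsilon n^d}+e^{Cn^d-c'n^D}.$$
Lemma 4.6(iii) completes the proof. ∎

*Proof of Theorem 4.1(1).* Let $\mathcal V_*(v)$ be the supremum of all $b$ for which the conclusion of Proposition 4.7 holds at $v$. This function is lower semicontinuous and bounded below, and $\mathcal V_*\ge\mathcal V$.

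Let $G\le\mathcal V_*$ be continuous, and let $\epsilon>0$. A finite cover of $X$ shows that $\mathbf M^\xi[e^{n^dG(s^n)}]\le e^{\epsilon n^d}$ with probability tending to one. This quantity never exceeds $e^{C_Gn^d}$. Apply (4.2) with $F=-G$, and then let $G\uparrow\mathcal V_*$. We obtain
$$\liminf\big(\beta\,\mathcal C^n(a^n)-2\kappa\big)\ge\int\mathcal V_*\,d\pi.\tag{4.3}$$
Since $\mathcal V_*\ge\mathcal V$, this proves (1). Equality of these two functions is shown below. ∎

### 4.4. Proof of Theorem 4.1(2) by an upper bound inequality

Fix $v=mu\in BV(\Omega;\{\pm m\})$. For $M>0$ define the affine penalty
$$F_M(s)=M\int_\Omega(m-us).$$
Whenever $|s|\le m$, it equals $M\|s-v\|_{L^1}$.

**Proposition 4.8.** *For every $M>0$,*
$$\limsup_n\Big(-n^{-d}\,\mathbb E\log\mathbf M^\xi\big[e^{-n^dF_M(s^n)}\big]\Big)\le\mathcal V(v).$$

*Proof.* Take cells from Lemma 4.6. Let $\tilde u$ equal $u_j$ in $B_j$ and $u$ elsewhere. By (i) and (ii),
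$$|\nabla\tilde u|\Big(\Omega\setminus\bigcup_jB_j\Big)\le C\epsilon_1,\qquad\sum_j|B_j|\le C\epsilon_1.$$
Let $\eta$ be the majority value of $\tilde u(\cdot/n)$ on each unit cube, completed by the initial spins and terminal weights. We apply Lemma 3.4 with $A=\Omega_n$, $B=\bigcup_jB_{j,n}$ and $h=M/n$.

At most $C\epsilon_1n^d$ exceptional cubes touch $\partial\Omega_n$. Any other exceptional cube is close to two cubes with opposite majorities. By the Poincaré inequality, its rescaled $C/n$-neighborhood carries at least $cn^{-d}$ of the measure $|\nabla\tilde u|$. These neighborhoods have bounded overlap, and they lie within $C/n$ of the complement of the open cells. Hence $\mathcal N\le C\epsilon_1n^d$ for large $n$.

Also $h\int\eta\sigma$ differs from $Mn^d\int_\Omega us^n$ by at most $CM\epsilon_1n^d$. Lemma 3.4 therefore yields
$$\log\frac{Z^+_{\Omega_n}\big[e^{h\int\sigma}\big]}{\mathbf Z^\xi\big[e^{Mn^d\int us^n}\big]}\le\mathcal E_n+C(1+M)\epsilon_1n^d.$$

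The measure $\mu^+_{\Omega_n}$ is a torus measure conditioned on one slab being $+$. By FKG and Proposition 4.3, the numerator is at least $Z^+_{\Omega_n}e^{(MmT-o(1))n^d}$. Take expectations, use Lemma 4.6(iii), and let $\epsilon_1\to0$. ∎

*Proof of Theorem 4.1(2).* Let $a^{n,M}$ be the feedback control that achieves equality in (4.2) for $F_M$. By Proposition 4.8,
$$\limsup_n\big(\beta\,\mathcal C^n(a^{n,M})-2\kappa+\mathbb EF_M(s^n)\big)\le\mathcal V(v).$$
For fixed $M$ these costs are bounded. By (4.3), every limit law $\pi$ is concentrated on functions with values $\pm m$. On these functions $F_M=M\|\cdot-v\|_{L^1}\ge0$. It follows that
$$\limsup_n\mathcal C^n(a^{n,M})\le\bar V(v),\qquad\int\|s-v\|_{L^1}\,d\pi(s)\le C/M.$$

Let $M=M(n)\to\infty$ slowly. Then $s^n\to v$ in probability, and the upper limit of the costs is at most $\bar V(v)$. Comparison with (4.3) shows that the costs converge to $\bar V(v)$ and that $\mathcal V_*(v)=\mathcal V(v)$. In particular, $\bar V$ is lower semicontinuous. ∎

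*Proof of Theorem 4.2.* The proofs of Propositions 4.7 and 4.8 apply to the torus, with $\mu_{A_n}$ in place of $\mathbf M^\xi$. In that case there are no boundary cells and no initial spins. Since the state space is compact, Proposition 4.7 gives the large deviation upper bound.

For the lower bound, let $E$ be an open neighborhood of a function $v$ of finite rate, and let $\epsilon>0$. By the upper bound, the closed set $E^c\cup\{F_M\le-\epsilon\}$ contributes at most $e^{-(c_EM-o(1))n^d}$ to $\mu_{A_n}[e^{-n^dF_M}]$. Here $c_E>0$ is the $L^1$ distance from $v$ to $E^c$. For large $M$ this contribution is negligible compared with the lower bound of Proposition 4.8. Hence
$$\mu_{A_n}(s^n\in E)\ge\exp\Big(-n^d\Big(\int_\Sigma\tau(\nu)\,d\mathcal H^d+\epsilon+o(1)\Big)\Big).$$
Letting $\epsilon\to0$ completes the proof. ∎

*Proof of Theorem 4.1(3).* It remains to show that $\tau$ extends to a norm. By Theorem 4.2, the function $I$ of Section 4.1 equals $\int_\Sigma\tau(\nu)\,d\mathcal H^d$. Proposition 4.3, applied to thin discs normal to $\nu$, gives $\tau(\nu)\ge c$.

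The function $I$ is lower semicontinuous by its definition. Approximate a flat piece of interface by fine zigzags with two prescribed normals. Lower semicontinuity then gives the triangle inequality for the one-homogeneous extension of $\tau$. Evenness was shown in Proposition 3.5. ∎
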